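\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cP}{{\cal P}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cH}{{\cal H}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf $\cP-v$ Criticality in Gauged Supergravities with Arbitrary Charges}

\vspace{20pt}
\underline{ABSTRACT}
\end{center}

We classify analytically the positive-pressure critical points of the static charged AdS black holes of gauged supergravities in four, five, six and seven dimensions, for arbitrary values of all the electric charges. First, there are at most two critical points, one of ordinary and one of reversed Van der Waals type, and both have mean-field exponents. Second, we give a necessary and sufficient condition for each to exist. The reversed point, so far known for pairwise equal charges in four dimensions, occurs in all four dimensions considered. In six dimensions, for example, it exists precisely when the ratio of the two charges exceeds $5+2\sqrt6$. Third, whenever the family extends to zero temperature, each critical point ends exactly one coexistence line, and there is no triple point. In six and seven dimensions a single isobar can cross both lines.

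\section{Introduction}

Charged anti-de Sitter (AdS) black holes in the canonical ensemble undergo a small/large transition resembling that of a Van der Waals fluid~\cite{CEJM}. When the cosmological constant is regarded as a pressure~\cite{KRT,CGKP}, the resemblance extends to the $\cP-v$ diagram and the critical exponents~\cite{KM}. Gauged supergravities provide multi-charge dilatonic versions of these black holes with a string or M-theory origin~\cite{BCS,DL,Cv,CLP,Chow}. Their thermodynamics, and that of the related spinning branes, has a long history~\cite{CG1,CS,CG2,HO,SSS}.

The equation of state of these solutions is only known implicitly, so their $\cP-v$ criticality has been studied for special charges and largely numerically. Caceres, Nguyen and Pedraza~\cite{CNP} treated equal charges in $D=4$. Li, Lyu, Deng and Wei~\cite{LLDW} treated one charge and two equal charges in $D=5,6,7$, and found one critical point at positive pressure in each case; see also~\cite{LW}.

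Recent work shows that unequal charges can behave differently. For pairwise equal charges in $D=4$, Simovic, Scavennec, Kubiz\v n\'ak and Mann~\cite{SSKM} discovered a second critical point, of reversed type~\cite{FKMS}, when the charge ratio exceeds $7+4\sqrt3$. They did not determine the critical exponents analytically. For two nonzero charges in $D=4$, Yin, Liang, Wan and Zhang~\cite{Yin} scanned the parameter space and found a Van der Waals loop whose boundary meets the zero-area limit at the charge ratio $4.61$; see also~\cite{Wu}.

This leaves open how many critical points can occur for general charges, and what happens in higher dimensions. We answer both questions for all charges in $D=4,5,6,7$. The main step is to prove that the fourth entropy derivative of the mass is positive at every critical point. A uniqueness and nondegeneracy statement of this kind was proved for Kerr-Newman-AdS in~\cite{LLT}, where an explicit mass formula is available.

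In section~\ref{sec2} we rewrite the thermodynamics in suitable variables. In section~\ref{sec3} we state and derive the classification. Section~\ref{sec4} contains our conclusions, and two appendices prove the main inequality.

\section{Thermodynamics of multi-charge dilatonic AdS black holes}\label{sec2}

The static solutions of~\cite{BCS,DL,Cv,CLP,Chow} share the metric
\begin{gather}
ds^2=-\cH^{-\frac{D-3}{D-2}}f\,dt^2+\cH^{\frac1{D-2}}\Big(\frac{dr^2}{f}+r^2d\Omega_{D-2}^2\Big)\,,\nonumber\\
f=1-\frac{m}{r^{D-3}}+g^2r^2\cH\,,\qquad \cH=\prod_i\Big(1+\frac{q_i}{r^{D-3}}\Big)^{N_i},\qquad q_i\ge0\,.
\end{gather}
The weights $N_i$ are listed in Table~\ref{t1}. In $D=6,7$ there are two gauge fields, and we have added a third label with $q_3\equiv0$, so that in every dimension
\[
\cN\equiv\sum_iN_i=\frac{2(D-2)}{D-3}\,.
\]
Setting $N$ of the $q_i$ equal and the others to zero gives the solutions~\cite{Lu} studied in~\cite{LLDW}.

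\begin{table}[h]\centering
\begin{tabular}{|c|c|c|c|c|}\hline
$D$&4&5&6&7\\\hline
$N_i$&$1,1,1,1$&$1,1,1$&$1,1,\frac23$&$1,1,\frac12$\\\hline
\end{tabular}
\caption{The weights. Every charged label has weight one.}\label{t1}
\end{table}

The conserved charges are a fixed multiple of $Q_i=\sqrt{q_i(q_i+m)}$. We hold them fixed, order them as $Q_1\ge Q_2\ge\cdots$, and assume $Q_1>0$. We write $N_0$ for the total weight of the uncharged labels. \emph{From now on $\sum$ means the weighted sum $\sum_iN_i$, and the label $i$ is usually suppressed.}

Let $r_0$ be the horizon radius and define
\begin{equation}
\rho=r_0^{D-3},\quad y_i=\rho+q_i\,,\quad s^2=\prod_iy_i^{N_i},\quad\lambda=g^2s^2,\quad u=\frac12\Big(\rho-\frac\lambda\rho\Big)\,.
\end{equation}
The horizon condition reads $m=\rho+\lambda/\rho$, so that $Q^2=(y-\rho)(y+\lambda/\rho)$. Hence
\begin{equation}\label{y}
y^2-2uy=Q^2+\lambda\,,\qquad y=u+E\,,\qquad E\equiv\sqrt{u^2+\lambda+Q^2}=q+\tfrac12m\,.
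\end{equation}
At fixed $\lambda>0$, $s$ increases from $0$ to $\infty$ as $u$ runs over the real line, and $g=\sqrt\lambda/s$ decreases. Thus $(\lambda,u)$, $(\lambda,g)$ and $(s,g)$ are all global analytic coordinates on the family.

With $\Omega$ the area of the unit sphere, the mass $M=\frac{\Omega}{16\pi}[(D-2)m+(D-3)\sum q]$, the entropy and the pressure are
\begin{equation}
M=\frac{(D-3)\Omega}{16\pi}\,\cM\,,\quad\cM=\sum E\,,\qquad S=\frac{\Omega s}4\,,\qquad\cP=\frac{(D-1)(D-2)}{16\pi}g^2\,.
\end{equation}
From $2E=y+(Q^2+\lambda)/y$ we get $dE=u\,d\ln y+d\lambda/(2y)$. Writing $b=\lambda/y$, the derivatives of $\cM(s,g)$ are therefore
\begin{equation}\label{first}
s\cM_s=2u+\sum b\,,\qquad g\cM_g=\sum b\,.
\end{equation}
The Hawking temperature is $T=(D-3)\cM_s/4\pi$, and the thermodynamic volume is ${\cal V}=\partial M/\partial\cP\propto v^{D-1}$. At fixed $q_i$ and $g$, $\rho+\lambda/\rho$ is a convex function of $\ln\rho$. So $r_0$ is the outermost horizon whenever $T>0$.

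\section{$\cP-v$ criticality}\label{sec3}

A critical point is a black hole with $\partial_v\cP|_T=\partial_v^2\cP|_T=0$. We consider $\cP>0$ throughout. We call a critical point \emph{ordinary} if the nearby coexistence occurs at lower pressure, and \emph{reversed} if it occurs at higher pressure. Define
\begin{equation}\label{Pi}
p_i=\frac{\lambda}{\lambda+Q_i^2}\,,\qquad\Pi(\lambda)=\sum4p(1-p)-\frac1\cN\Big(2\sum p-2\Big)\Big(\cN+2-2\sum p\Big)\,.
\end{equation}

\begin{theorem}
For $D=4,5,6,7$ and arbitrary charges the following hold.
\begin{enumerate}
\item[(a)] There is at most one ordinary critical point, at a pressure $\cP_1$, and at most one reversed critical point, at a pressure $\cP_2$. There are no others. Both have the exponents $(\alpha,\beta,\gamma,\delta)=(0,\frac12,1,3)$.
\item[(b)] The ordinary point exists in all cases except when $D=4$, $Q_3=Q_4=0$, and either $Q_2=0$ or $Q_1/Q_2\le1+\sqrt2+\sqrt{2+2\sqrt2}\approx4.61$.
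\item[(c)] The reversed point exists if and only if $N_0\le1$ and $\Pi(\lambda)<0$ for some $\lambda>0$.
\item[(d)] Let $N_0\le1$, which means at least three nonzero charges in $D=4$ and at least two in $D\ge5$. The first-order transitions form one line covering $0<\cP<\cP_1$ and, if the reversed point exists, one line covering $\cP>\cP_2$. The lines never meet. In $D=6,7$ one has $\cP_2<\cP_1$ for sufficiently large $Q_1/Q_2$.
\end{enumerate}
\end{theorem}

\subsection{Spinodal curves}

Let a prime denote $d/d\ln s$ at fixed $g$, and put $\xi=y'/y$ and $\zeta=1-\xi$. Differentiating \eqref{y} gives
\begin{equation}\label{flow}
E\xi=u'+b\,,\qquad\sum\xi=2\,,\qquad b'=(1+\zeta)b\,,\qquad E'=b+u\xi\,.
\end{equation}
For $T>0$ the heat capacity $C_\cP$ has the sign of
\begin{equation}\label{A}
A\equiv s^2\cM_{ss}=2(u'-u)+\sum b\zeta=\sum\frac{u'(u'-u)+\lambda Q^2/y^2}{E}\,.
\end{equation}
The last form uses $E-u-b=Q^2/y$. The first two equations in \eqref{flow} are also the Lagrange conditions for a quadratic minimum. With $b=p(E-u)$ this gives
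\begin{align}
A&=\min_{\sum\xi=2}\ \sum\big(E\xi^2-2b\xi+b\big)-2u\nonumber\\
&=\min_{\sum\xi=2}\ \sum\Big\{E\big[(\xi-p)^2+p(1-p)\big]-u\big[\xi+p(1-2\xi)\big]\Big\}\,.\label{min}
\end{align}

\begin{lemma}\label{l1}
If $A\le0$, then $u\ne0$, $T>0$, and $\nu\equiv u'/u$ lies in $(0,1)$. The unstable region $A<0$ consists of two parts:
\begin{itemize}
\item $g<g_1(\lambda)$, for every $\lambda>0$. Here $u>0$, and $\partial_gA|_\lambda>0$ on the boundary.
\item $g>g_2(\lambda)$, for those $\lambda$ with $\Pi(\lambda)<0$. Here $u<0$, and $\partial_gA|_\lambda<0$ on the boundary.
\end{itemize}
The functions $g_1$ and $g_2$ are analytic.
\end{lemma}

\begin{proof}
By \eqref{A}, $A\le0$ requires $u'(u'-u)<0$. If $T\le0$, then \eqref{first} and \eqref{min} give $A\ge\sum(E\xi^2-2b\xi+2b)$, which is positive because $0<b<2E$.

Now fix $\lambda$, and hence the $p_i$. The coefficients of $E$ in \eqref{min} are nonnegative. They do not all vanish, since that would require $\sum\xi=\cN>2$. As $E/|u|$ decreases with $|u|$, the ratio $A/|u|$ has a strictly negative derivative with respect to $|u|$ on each half-line. It tends to $+\infty$ as $u\to0$, and to $\min\sum(\xi^2-\xi)=4/\cN-2<0$ as $u\to+\infty$. As $u\to-\infty$ it tends to
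\begin{equation}\label{planar}
\min_{\sum\xi=2}\sum\big[\xi^2+\xi+2p(1-2\xi)\big]=\Pi\,,\qquad\text{attained at }\ \xi=2p-\nu\,,\quad\cN\nu=2\sum p-2\,.
\end{equation}
The claims follow from the implicit function theorem.
\end{proof}

We write $\eta=1-\nu$. On the spinodal $A=0$ we have $\sum b\zeta=2\eta u$, so
\begin{equation}\label{mixed}
gs\cM_{sg}=\sum b+2\eta u>0\,.
\end{equation}
For $u<0$ the inequality follows from $T>0$. Consequently $v$ is a good coordinate on an isotherm near the spinodal. The critical points are then exactly the solutions of $\cM_{ss}=\cM_{sss}=0$, that is, the stationary points of $g_1$ and $g_2$.

\subsection{Uniqueness of the critical points}

From \eqref{flow} we find $E\xi'=u''+2b\zeta-u\xi^2$ and $\sum\xi'=0$. Hence $\sum b\xi'=\sum\xi E\xi'=2u''+\sum\xi(2b\zeta-u\xi^2)$. Differentiating \eqref{A} twice then yields
\begin{align}
C\equiv A'+A&=\sum\big[3b\zeta^2-u(\xi-\xi^3)\big]\,,\\
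C'&=\sum\big[3b\zeta^2(1+\zeta)-u'(\xi-\xi^3)\big]-3\sum E\xi'^2\,.\label{Cp}
\end{align}
Since $\sum\xi'=0$, the last sum equals $\min_\kappa\sum(2b\zeta-u\xi^2-\kappa)^2/E$.

It is convenient to use the dimensionless quantities
\begin{equation}
e=\frac uE\,,\qquad t=\frac{Q^2}{yE}\,,\qquad U=\frac{b\zeta}u\,,\qquad X=U+\zeta-\eta\,.
\end{equation}
By \eqref{flow} they obey
\begin{equation}\label{rel}
\zeta=t+\eta e\,,\qquad X=\frac{\xi t}{e}\,,\qquad e\,(\nu\zeta+U)=\xi\zeta\,.
\end{equation}
We also define
\begin{align}
I&=U-\eta\xi=X-\nu\zeta\,,&J&=U(3\zeta-1-\nu)+\xi(\xi^2-\nu^2)\,,\nonumber\\
K&=U\zeta(\zeta+\eta)\,,&H&=2U-\xi^2+\nu^2\,.
\end{align}
Then $A=u\sum I$ and $C=u\sum[J+(1+\nu)I]$. At a critical point $\sum I=\sum J=0$, and \eqref{Cp} becomes
\begin{equation}\label{four}
\frac{s^4\cM_{ssss}}{3|u|}={\rm sgn}(u)\sum K-\min_\kappa\sum|e|\,(H-\kappa)^2\,.
\end{equation}
Direct substitution shows that the reflection
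\begin{equation}\label{refl}
(\xi,U,\nu)\leftrightarrow(\zeta,X,\eta)
\end{equation}
preserves $I$, $H$ and $\nu\zeta+U$, and sends $J\to-J$ and $K\to K-J$.

\begin{lemma}\label{l2}
At every critical point $\cM_{ssss}>0$.
\end{lemma}

The proof is given in Appendix~\ref{appA} for $u>0$ and in Appendix~\ref{appB} for $u<0$.

Along either spinodal $dg/d\ln\lambda=-C/(2\partial_gA)$, and at a stationary point $d^2g/d(\ln\lambda)^2=-C'/(4\partial_gA)$. Thus every stationary point of $g_1$ is a nondegenerate maximum, and every stationary point of $g_2$ is a nondegenerate minimum. Two maxima on an interval would be separated by a minimum, and vice versa. So there is at most one critical point with $u>0$, and it is ordinary. Critical points with $u<0$ are reversed, and we show in section~\ref{s34} that there is at most one.

At a critical point, $\cM_{sg}$, $\cM_{ssg}$ and $\cM_{ssss}$ are all nonzero, by \eqref{mixed} and Lemmas~\ref{l1} and~\ref{l2}. The equation of state therefore has the Van der Waals form
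\[
\cP-\cP_c=c_1(T-T_c)+c_2(T-T_c)(v-v_c)+c_3(v-v_c)^3+\cdots\,,\qquad c_1c_2c_3\neq0\,.
\]
Moreover $C_{\cal V}=-TM_{\cP\cP}/M_{S\cP}^2$ is finite there. The standard argument~\cite{KM} gives the exponents in (a).

\subsection{The ordinary critical point}

For $u>0$ we have $\rho\ge\sqrt\lambda$ and $s\ge\rho^{\cN/2}$, so $g_1\to0$ as $\lambda\to\infty$. If $g_1$ increases near $\lambda=0$, it has a maximum. If it decreases there, it has no stationary point, because the first one could not be a maximum. It remains to examine the spinodal as $\lambda\to0$.

\medskip\noindent{\bf $N_0<2$ cases}: Since $u'<u$ and $b\le\lambda/\rho=\frac12m-u$, we have $\xi<m/(2E)$. If $m$ were small, the charged labels would contribute little to $\sum\xi$, contradicting $\sum\xi=2$. So $m$, and hence $\rho\ge m/2$ and $s$, stay bounded away from zero. Thus $g_1\to0$ as $\lambda\to0$, and the critical point exists.

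\medskip
When $N_0\ge2$, the limit $\lambda\to0$ at fixed $u>0$ gives $A\to4/\sum E^{-1}-2u<0$. Hence $u\to0$ along the spinodal, and the charged labels have $y,E\to Q$ and $\xi\to0$. The uncharged labels have
\[
X=0\,,\qquad\zeta=\zeta_0\equiv\eta e_0\,,\qquad e_0=\frac u{\sqrt{u^2+\lambda}}\,,\qquad J=\zeta_0(\eta^2-\zeta_0^2)\,.
\]
The function $g_1$ increases where $\sum J<0$.

\medskip\noindent{\bf $N_0=3$ case}: This is the single charge in $D=4$. Now $\sum\xi=2$ gives $\zeta_0\to\frac13$, so $\lambda=O(u^2)$ and $U_1\to0$. The condition $\sum I=0$ gives $\nu=U_1-\xi_1\to0$. Thus $\sum J\to\frac89$, and there is no critical point.

\medskip\noindent{\bf $N_0=2$ cases}: These are two charges in $D=4$ and one charge in $D=5$. Let $\sum_c$ run over the charged labels. The conditions $\sum\xi=2$ and $\sum I=0$ read $\sum_c\xi=\sum_cU=2\zeta_0$. Since $U\simeq\lambda/(uQ)$ and $\xi\simeq(\nu u+\lambda/Q)/Q$, they force $\lambda\simeq\nu u^2$. It follows that $\eta\to0$, $e_0\to1/\sqrt2$, $U\simeq\xi\simeq u/Q$ and $\eta\simeq\sum_c\xi/\sqrt2$. Therefore
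\begin{equation}
\sum J=3u^2\Big[\frac1{\sqrt2}\Big(\sum\nolimits_cQ^{-1}\Big)^2-\sum\nolimits_cQ^{-2}\Big]+o(u^2)\,.
\end{equation}
The bracket is negative in $D=5$. In $D=4$ it is negative precisely when $Q_1/Q_2+Q_2/Q_1>2+2\sqrt2$. At equality there is no critical point, since a nondegenerate maximum would persist to slightly smaller ratios. This proves (b). The threshold agrees with the special point found in~\cite{Yin}.

\subsection{The reversed critical point}\label{s34}

For $u<0$ put $\ep=-e\in(0,1)$ and $B=b/|u|$. Then
\begin{equation}\label{neg}
\xi=\ep(B-\nu)\,,\qquad\zeta=t-\eta\ep\,,\qquad U=-B\zeta\,,\qquad X=-\xi t/\ep\,.
\end{equation}
The same formulas describe the limit \eqref{planar} if we set $\ep=1$, $B=2p$ and $t=2-2p$. In that limit $\Pi=-\sum I=\sum4p(1-p)-\cN\nu\eta$, so $\Pi\le0$ again implies $0<\nu<1$.

\begin{lemma}\label{l3}
Suppose that $u<0$ and $A\le0$, or that $\Pi\le0$. Then the last two labels (``light'') have $\xi\ge1$, and the others (``heavy'') have $\xi<0$. In particular, each heavy charge is strictly larger than each light charge.
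\end{lemma}

\begin{proof}
For the moment call a label light if $\xi\ge0$ and heavy otherwise. Since $B$ decreases with $Q$, the heavy labels come first. Every $\xi$ is at most $1+\eta<2$, so at least two labels are light.

The hypothesis is $\sum I\ge0$, that is, $\sum X\ge(\cN-2)\nu$. Light labels have $X\le0$, and heavy labels have $X=\nu-\xi-B\zeta<2\nu$. So at least one label is heavy, and at least two are heavy when $D=4$. Hence exactly two labels are light. Their total weight $N_L$ is at most $2$.

Heavy labels have $-I\ge\eta\xi$. Using $\sum\xi=2$, and writing $\sum_L$ and $\sum_H$ for sums over the two groups, we get
\[
0\ge-\sum I\ge\eta(2-N_L)+\sum\nolimits_L(\zeta-X)\,.
\]
Suppose a light label had $\zeta>0$. It would be charged, with $-X\ge\xi(\zeta+\eta)$. The other light label has $\zeta-X\ge-\eta$. The right-hand side would then be at least $\zeta(\xi+\nu)>0$, a contradiction.
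\end{proof}

\noindent{\bf $N_0>1$ cases}: Both light labels are uncharged, so they have $X=0$ and $J=\zeta(\eta^2-\zeta^2)<0$. On the spinodal, $\sum I=0$ gives $\sum_H(U-\xi)=\nu(N_L-2)\le0$. Heavy labels have $J\le U-\nu^2\xi$, so $\sum_HJ\le(1-\nu^2)\sum_H\xi<0$. Thus $\sum J<0$, and there is no reversed critical point.

\medskip\noindent{\bf $N_0\le1$ cases}: We first show that the set $\{\Pi<0\}$ is an interval, possibly empty.

Let a dot denote $d/d\ln\lambda$, and put $h=4p(1-p)=1-(\eta-\xi)^2$. From \eqref{planar},
\[
\frac{\partial\Pi}{\partial p_i}=2N_i(1-2\xi_i)\,,\qquad\dot\Pi=\frac12\sum h(1-2\xi)\,,\qquad\dot h=h(\eta-\xi)\,.
\]
At a zero of $\Pi$ we also have $2\dot\xi=h-\nu\eta$. At a double zero, therefore,
\begin{equation}\label{ddot}
\ddot\Pi=\frac12\sum h\big[3\xi(\xi-1)+(2\eta-1)(1-2\xi)\big]=\frac32\sum h\,\xi(\xi-1)>0\,,
\end{equation}
by Lemma~\ref{l3}.

Now evaluate the light $p_i$ at $\ln\lambda=l$ and the heavy $p_i$ at $\ln\lambda=\tilde l$. This amounts to rescaling the heavy charges by a common factor. Allow $\tilde l-l$ to increase only up to the value at which the smallest heavy charge equals the largest light charge. There $\Pi>0$, by Lemma~\ref{l3}.

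Wherever $\Pi\le0$, Lemma~\ref{l3} shows that $\Pi$ strictly increases with $\tilde l$ and does not increase with $l$. So the region $\Pi<0$ is $\tilde l<\psi(l)$, with $\psi$ smooth on a half-line. A stationary point of $\psi(l)-l$ is a double zero for the rescaled charges, and by \eqref{ddot} it is a strict maximum. Hence $\{l:\psi(l)>l\}$ is an interval, as claimed.

By Lemma~\ref{l3}, on this interval light labels have $p>\frac12$ and heavy labels have $p<\frac12$. Since a light label is charged, both ends lie at finite nonzero $\lambda$. There $\Pi=0$, so $u\to-\infty$ and $g_2\to\infty$ along the spinodal. Thus $g_2$ has exactly one stationary point when the interval is nonempty. This proves (c) and completes (a).

\medskip\noindent{\bf Explicit thresholds}: In four and five dimensions the condition $\Pi<0$ reads
\begin{equation}
D=4:\ \ \sum_{i<j}(p_i-p_j)^2>3\,,\qquad\quad D=5:\ \ \sum_ip_i+2\sum_{i<j}(p_i-p_j)^2>5\,.
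\end{equation}
For pairwise equal charges in $D=4$, the maximum of $p_3-p_1$ is $(Q_1-Q_3)/(Q_1+Q_3)$. We recover the condition $Q_1/Q_3>7+4\sqrt3$ of~\cite{SSKM}.

For two charges in $D\ge5$, put $\sigma=p_1+p_2-1$ and $\Delta=p_2-p_1$. The threshold is the unique solution of $\Pi=\dot\Pi=0$ with $0<p_1<p_2<1$, that is,
\begin{gather}
\cN(1-\Delta^2)=N_3(2-N_3)+(2-3N_3)\sigma+N_3\sigma^2\,,\nonumber\\
(1-\Delta^2-\sigma^2)(2-3N_3+2N_3\sigma)=4\cN\sigma\Delta^2\,,\qquad\frac{Q_1^2}{Q_2^2}=\frac{(1+\Delta)^2-\sigma^2}{(1-\Delta)^2-\sigma^2}\,.
\end{gather}
The solutions are given in Table~\ref{t2}.

\begin{table}[h]\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
$D$&$\sigma$&$\Delta^2$&$Q_1/Q_2$\\\hline
5&$\frac14(5-3\sqrt3)$&$\frac38\sqrt3$&$\approx9.61$\\\hline
6&$0$&$\frac23$&$5+2\sqrt6\approx9.90$\\\hline
7&root of $8\sigma^3+12\sigma^2-44\sigma+1$ near $0.02287$&$\frac1{10}(7-2\sigma-2\sigma^2)$&$\approx11.14$\\\hline
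\end{tabular}
\caption{With two nonzero charges, the reversed critical point exists exactly above these ratios.}\label{t2}
\end{table}

\subsection{Coexistence lines}

Let $N_0\le1$ and fix $g$. By Lemma~\ref{l1}, $T$ can only cross zero upwards, so the states with $T>0$ form an interval $s>s_0\ge0$.

We claim that $T\to0$ as $s\to s_0$. This is clear if $s_0>0$. If $s_0=0$, then $\cM$ stays bounded as $s\to0$, so the charged $y_i\ge Q_i^2/(2E_i)$ stay away from zero. Hence $\rho^{N_0}=O(s^2)$, and so $\rho=O(s^2)$. Then $s\cM_s=\rho-(1-N_0)\lambda/\rho+\sum_cb\le O(s^2)$, which proves the claim.

At large $s$, $\cM\ge\frac12\sum b\ge\frac12\cN g^2s^{2-2/\cN}$ grows faster than linearly. The Gibbs free energy $M-TS$ thus attains its minimum at every $T>0$. First-order transitions correspond to the straight segments of the convex envelope of $\cM(s)$.

By the preceding subsections, an isobar has one unstable interval with $u>0$ when $\cP<\cP_1$, and one with $u<0$ when $\cP>\cP_2$. It has no others. Every unstable interval lies under a straight segment, and any two points of contact of a segment enclose an unstable interval. Finally, \eqref{y} gives
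\begin{equation}
\cM(s)\ge\sum\sqrt{Q^2+g^2s^2}\,,
\end{equation}
with equality exactly at $u=0$. The right-hand side is strictly convex in $s$. A state with $u=0$ is therefore the unique global minimum of the free energy at its temperature, and no segment can reach or pass it.

It follows that each unstable interval produces exactly one transition, between exactly two phases. If both intervals are present, the two transitions occur at different temperatures.

To see that both can be present, take $D=6,7$ and $Q_2=0$, so that $1<N_0<2$. Let $\lambda\to0$ at fixed $e_0\in(-1,1-2/N_0)$. Then $g^2=\lambda/(\rho^{N_0}y_1)\to0$, while \eqref{min} gives
\[
\frac{2A}m\to(2-N_0)\Big(e_0+\frac2{N_0}-1\Big)<0\,.
\]
So at some small pressure there are unstable states with both signs of $u$. They persist for small $Q_2>0$, which means $\cP_2<\cP_1$. On isobars between these pressures, heating takes the black hole through small, intermediate and large phases. This proves (d).

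\section{Conclusions and outlook}\label{sec4}

We have determined all positive-pressure critical points of the static electric black holes of gauged supergravity in $D=4,5,6,7$. Firstly, there are never more than two, and they are always of mean-field type. For the equal charges of~\cite{LLDW}, this proves that the positive-pressure point found numerically there is the only one. Second, the reversed point of~\cite{SSKM} occurs in each of these dimensions, under the sharp condition (c). Third, when $N_0\le1$ the phase diagram has one or two disjoint coexistence lines and no triple point.

For $D\ge6$ the proof only uses $0<N_3<1$. It therefore also covers the two-charge solutions in $D>7$~\cite{Chow}, for which $N_3=2/(D-3)$.

As in~\cite{LLDW,SSKM}, we have compared free energies only within the static family at fixed charges. Competition with hairy or less symmetric solutions is not addressed, nor is the negative-pressure branch of~\cite{LLDW}. For $N_0>1$ we have counted the critical points, but the global phase diagram also depends on how the zero-area limit is treated. It would be interesting to extend the method to rotating and dyonic solutions.

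\appendix

\section{Proof of Lemma~\ref{l2} for $u>0$}\label{appA}

At such a critical point, \eqref{flow} and \eqref{rel} give $0<\xi<1$, $U>0$ and $X\ge0$. The condition $\sum I=0$ gives $\sum U=2\eta$ and $\sum X=(\cN-2)\nu$. Define
\begin{equation}
F=K-aJ-\nu\eta I-\frac{\xi\zeta\,(H-\nu\eta)^2}{\nu\zeta+U}\,,\qquad a=\frac{\nu(1+4\nu)}{1+2\nu}\in\big[\nu,\tfrac53\nu\big]\,.
\end{equation}
Choosing $\kappa=\nu\eta$ in \eqref{four}, we see that it suffices to prove $\sum F>0$.

At fixed $\xi$, $F$ is a linear function of $U$ minus $\xi\zeta[(\xi-\nu)^2+3\nu\eta]^2/(\nu\zeta+U)$. It is therefore strictly concave in $U$.

\medskip\noindent{\bf Step 1.} Consider the region $U\ge0$, $0\le X\le\nu$. Note that $X\le\nu$ means $U\le\xi$. On the three boundaries, substitution gives
\begin{align}
U=0:\quad F&=\xi Y\,(a+2\eta-Y/\nu)\,,\qquad\ \ Y=\nu^2-\xi^2\ge0\,,\\
X=0:\quad F&=\zeta Y\,(1+2\nu-a-Y/\eta)\,,\quad Y=\eta^2-\zeta^2\ge0\,,\\
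X=\nu:\quad F&=\xi(\xi-\eta)^2\Big[5\nu-a+2\zeta-\frac{\zeta(2\nu-\xi)^2}{\nu+\eta\xi}\Big]\,.
\end{align}
The last factors in the first two lines are at least $2\eta$ and $3\nu-a$, respectively. In the third line, $(2\nu-\xi)^2/(\nu+\eta\xi)$ is convex in $\xi$, so it is at most $\max(4\nu,1)\le2+2\nu$. The bracket is thus at least $3\nu-a>0$.

By strict concavity, $F>0$ throughout the region, except at $(\xi,U)=(\eta,\eta)$ and $(\nu,0)$, where $F=0$. The second point is excluded by $U>0$. The labels cannot all sit at the first, since $I>0$ there.

Hence $\sum F>0$ if all $X_i\le\nu$. This is automatic for $D\ge5$, where $\sum X\le\nu$, charged labels have weight one, and uncharged labels have $X=0$.

\medskip\noindent{\bf Step 2.} The reflection \eqref{refl} preserves the conditions $\sum I=\sum J=0$ and the right-hand side of \eqref{four}. It also preserves the two exceptional points. The reflected pointwise inequality of Step~1 therefore proves the lemma when all $U_i\le\eta$.

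\medskip\noindent{\bf Step 3.} The remaining case is $D=4$, with one label having $X>\nu$ and one label $j$ having $U_j>\eta$. Here $\sum X=2\nu$ and $\sum\zeta=2$.

As $Q$ decreases, $b$ and $\xi$ increase, while $b/\xi=(\lambda-ub)/(u'+b)$ decreases. So $U/\xi$ decreases, and the label with $X>\nu$ is $i=1$. It has the smallest $b$, so $2\eta=\sum b\zeta/u\ge2b_1/u>2U_1$. Thus $j\ne1$, and $X_j<\nu$. In summary,
\begin{equation}\label{order}
\xi_1<U_1<\eta<U_j<\xi_j\,.
\end{equation}

We claim that $\xi_j<\frac12$. Otherwise, the same monotonicity gives
\[
U_i\ge\frac{b_j}u\,\zeta_i\min\Big(1,\frac{\xi_i}{\xi_j}\Big)\ge\frac{b_j}u\min(\xi_i,\zeta_i,\zeta_j)\,.
\]
The number $\sum_{i\ne j}\xi_i=1+\zeta_j$ lies at distance $\zeta_j$ from the integers, so $\sum_{i\neq j}\min(\xi_i,\zeta_i)\ge\zeta_j$. Then $\sum_{i\ne j}U_i\ge U_j$, which contradicts $U_j>\eta=\frac12\sum U$. Hence $\xi_1$, $\eta$ and $\xi_j$ are all less than $\frac12$.

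On the line $U=\eta$, substitution gives
\begin{gather}
F=\nu\Gamma\,(\xi-\eta)+(\xi-\eta)^2\,\Xi\,,\qquad\Gamma=a(1+2\eta)-1-\eta+4\eta^2\ge2\eta^2\,,\nonumber\\
\Xi=\zeta(a+2\xi+5\eta-1)-\Gamma-\frac{\xi\zeta(2\eta-\zeta)^2}{1-\nu\xi}\,.
\end{gather}
Using $\zeta\le1-\nu\xi$ and $a\le\frac53\nu$, we find for $\xi,\eta\le\frac12$
\begin{equation}
\Xi\ge\xi\big(\tfrac13-\xi^2\big)+\eta\big(\tfrac83+\tfrac23\xi-\tfrac23\eta-4\xi^2-4\xi\eta\big)\ge0\,.
\end{equation}
So the inequality $F\ge\nu\Gamma(\xi-U)$ holds at $U=\eta$. By Step~1 it also holds at $U=\xi$, and by concavity it holds in between. Since $\xi-U=\nu-X$, \eqref{order} gives
\[
F_1+F_j\ge\nu\Gamma\,(2\nu-X_1-X_j)\ge0\,.
\]
The other two labels have $X<\nu$, so they have $F>0$ by Step~1. Thus $\sum F>0$. \qed

\section{Proof of Lemma~\ref{l2} for $u<0$}\label{appB}

We use Lemma~\ref{l3} and \eqref{neg}, and set
\[
(k,x,w,R)=(\nu,-\xi,B,-U)\ \text{ for heavy labels},\qquad(k,x,w,R)=(\eta,-\zeta,t/\ep,-X)\ \text{ for light labels}.
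\]
In both groups $0\le w\le k<1$, $x=\ep(k-w)$, $R=w(1+x)$ and $k(1-k)=\nu\eta$. Uncharged labels have $w=0$. With
\[
h=w(2-w)\,,\qquad Z=k^2-(x+w)^2\in[0,1)\,,\qquad W=(1-\ep)w+\ep h\,,
\]
one finds
\begin{equation}
-H=2R-(k^2-x^2)=h-Z\,,\qquad-I=W-\ep\nu\eta\,.
\end{equation}
Introduce the nonnegative quantities
\[
K_1=R(1+x)(2-k+x)\,,\qquad K_2=x(k-x)(k+x-R)\,.
\]
The pair $(-K,J-K)$ equals $(K_1,K_2)$ for heavy labels and $(K_2,K_1)$ for light labels. Since $\sum J=0$,
\begin{equation}\label{three}
-\sum K=\sum\nolimits_HK_1+\sum\nolimits_LK_2=\sum\nolimits_HK_2+\sum\nolimits_LK_1=\sum\big[(1-k)K_1+kK_2\big]\,.
\end{equation}
The last form is $\eta$ times the first plus $\nu$ times the second. Choosing $\kappa=0$ in \eqref{four}, it suffices to show that $-\sum K-\sum\ep H^2>0$.

\medskip\noindent{\bf Case 1: every label has $2h\le1+\nu\eta$.} We use the last form in \eqref{three}. Expanding gives
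\begin{gather}
L\equiv(1-k)K_1+kK_2-\ep H^2=w\,\varphi(x)-\ep h^2+\ep Z\big[(x+w)^2-kw+2h\big]\,,\nonumber\\
\varphi(x)=(1+x)\big[(1-k)(2-k)+(3-4k)x+x^2\big]+kx(2x+w)\,.
\end{gather}
The square bracket in $L$ is at least $w(4-k-w)$. Put $\ell=k-w$, so that $x=\ep\ell$ and $Z\ge(1-\ep^2)\ell^2$. The cubic $\varphi$ satisfies
\begin{gather*}
\varphi(\ep\ell)=\ep\varphi(\ell)+(1-\ep)\varphi(0)-\ep(1-\ep)\ell^2\,(4-k-w+\ep\ell)\,,\\
\varphi(\ell)=(2-w)(1+\nu\eta-h)\,.
\end{gather*}
Since $\ell\le4-k-w$, the $Z$ term in $L$ dominates the negative term here. Therefore
\begin{equation}
L\ge\ep h\,(1+\nu\eta-2h)+(1-\ep)\,w\,(1-k)(2-k)\,.
\end{equation}
This is nonnegative for every label, and positive for heavy labels, which have $w>0$. So $\sum L>0$.

\medskip\noindent{\bf Case 2: some label $j$ has $2h>1+\nu\eta$.} This label is charged, so it has weight one. In the displayed formulas below, $\ep,w,h,k$ refer to it. The condition $\sum I=0$ reads $\sum W=\nu\eta\sum\ep$. Since $\cN\le4$,
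\begin{equation}\label{W}
0\le\sum\nolimits_{i\ne j}W\le(1-\ep)(3\nu\eta-w)+\ep\,(4\nu\eta-h)\,.
\end{equation}
Hence $w\le3\nu\eta$ or $h\le4\nu\eta$. For $\nu\eta\le\frac19$, either alternative contradicts $2h>1+\nu\eta$. So $\nu\eta>\frac19$, which gives $k<\frac78$ and $w>\frac13$. If $w>\frac23$, then $k>\frac23$ and $\nu\eta<\frac29$, and both alternatives fail. Thus
\[
\tfrac13<w\le\tfrac23\,,\qquad w\le k<\tfrac78\,.
\]

We use the form of \eqref{three} in which the group containing $j$ carries $K_1$. Every label obeys $\ep h^2\le W^2$, because $W^2-\ep h^2=w^2(1-\ep)[1-\ep(1-w)^2]$. The contributions to $-\sum K-\sum\ep H^2$ are bounded as follows.
\begin{itemize}
\item For the label $j$, we have $Z<1<2h$. So $K_1-\ep H^2\ge w(2-k)+\ep w(k-w)(5-2k)-\ep h^2$.
\item The group of $j$ has at most one other label. For it, $Z\le k^2(1-\ep^2)$ and $\ep(1-\ep^2)^2<\frac13$. So $K_1-\ep H^2\ge-\ep h^2-\ep Z^2\ge-W^2-\frac13k^4$.
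\item For a label in the opposite group with $H\le0$, we have $\ep H^2\le\ep h^2\le W^2$. If instead $H>0$, then $H=k^2-x^2-2R\le k-w$, so $\ep H^2\le xH\le K_2$. In both cases $K_2-\ep H^2\ge-W^2$.
\end{itemize}
Only labels of weight one have $W\ne0$. So \eqref{W} and $\nu\eta\le\frac14$ give
\[
\sum\nolimits_{i\ne j}W^2\le\Big(\sum\nolimits_{i\ne j}W\Big)^2\le(1-\ep)\big(\tfrac34-w\big)^2+\ep(1-h)^2\,.
\]
Adding the contributions, we obtain $-\sum K-\sum\ep H^2\ge(1-\ep)\Lambda_0+\ep\Lambda_1$, where
\begin{align}
\Lambda_0&=w(2-k)-\big(\tfrac34-w\big)^2-\tfrac13k^4\,,\\
\Lambda_1&=(k-w)\Big[2w(2-k)-\tfrac13(k+w)(k^2+w^2)\Big]+\Big[(1-h)(2h-1)-\tfrac13w^4\Big]\,.
\end{align}
In the allowed range, $\Lambda_0\ge\frac38-(\frac5{12})^2-\frac13(\frac78)^4=\frac{221}{36864}>0$.

In $\Lambda_1$ the first bracket exceeds $\frac34-\frac23$. The second bracket is concave in $h$, because $w=1-\sqrt{1-h}$ is nonnegative and convex. Its values at $w=\frac13$ and $w=\frac23$ are $\frac{11}{243}$ and $\frac5{243}$, so it is positive. Hence $\Lambda_1>0$, which completes the proof. \qed

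\end{document}
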